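\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Rigidity for inverse convex equations]{Rigidity for inverse convex equations and semiconvex entire solutions to the sigma-$k$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convex solutions to smooth, uniformly elliptic, inverse convex equations are smooth, and that the entire ones are quadratic. The equations may be saddle. As a consequence, for every $k$, admissible semiconvex entire solutions to the sigma-$k$ equation are quadratic, unless their Hessians degenerate on a set of positive density.
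\end{abstract}
\maketitle

\section{Introduction}

In this paper, we prove an Evans-Krylov type theorem for convex solutions to uniformly elliptic equations
\begin{equation}\label{EG}
G(D^2w)=0
\end{equation}
which need not be convex or concave. We only ask for \emph{inverse convexity}:
\begin{equation}\label{IC}
\{M>0:\ G(M^{-1})<0\}\quad\text{is a convex set of matrices.}
\end{equation}
Here ellipticity means that $G$ is increasing.

\begin{theorem}\label{thm:G}
Let $G$ be smooth, uniformly elliptic, and inverse convex. Then every convex viscosity solution to \eqref{EG} in $B_1\subset\R^n$ is smooth, with $|D^3w|\le C(G)$ in $B_{1/2}$. Every convex viscosity solution on $\R^n$ is quadratic.
\end{theorem}

Condition \eqref{IC} is the level set form of the convexity of $M\mapsto G(M^{-1})$. The latter is the structure condition in the convex envelope method of Alvarez-Lasry-Lions [ALL] and in the constant rank theorems for classical solutions of Caffarelli-Guan-Ma [CGM] and Bian-Guan [BG]. It cannot be dropped, since the $C^{1,1}$ homogeneous solution of Nadirashvili-Vl\u{a}du\c{t} [NV] becomes convex once a multiple of $|y|^2$ is added.

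The Legendre-Lewy transform of any concave equation is inverse convex. Thus a localized form of Theorem \ref{thm:G} (Proposition \ref{prop:main}) gives rigidity for semiconvex solutions to any concave equation whose transform is smooth and elliptic near the closure of the set of transformed Hessians. We carry this out for the equations
\begin{equation}\label{Ek}
\sigma_k(D^2u)=\sum_{l=0}^{k-1}c_l\,\sigma_l(D^2u),\qquad 2\le k\le n,
\end{equation}
with constants $c_l\ge0$, not all zero. They include $\sigma_k=1$ and all Hessian quotient equations. We write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $D^2u$, and call $u$ admissible if $\lambda\in\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. In that case $\lambda_k>0$.

\begin{theorem}\label{thm:k}
Let $u$ be a smooth admissible solution to \eqref{Ek} with $D^2u\ge-KI$, $K\ge 0$.

(i) Suppose $u$ is entire and, for some $\delta>0$, the set
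\[
E_\delta=\{Du(x)+(K+1)x:\ \lambda_k(x)<\delta\}
\]
satisfies $\liminf_{R\to\infty}|E_\delta\cap B_R|/|B_R|=0$. Then $u$ is quadratic.

(ii) If $u$ is defined in $B_1$ with $\lambda_k\ge\delta>0$, then
\[
|D^2u(0)|\le C\big(n,k,c_l,K,\delta,\|Du\|_{L^\infty(B_1)}\big).
\]

When $c_{k-1}+c_{k-2}>0$, both conclusions hold with no assumption on $\lambda_k$.
\end{theorem}

Because $\lambda_k+\dots+\lambda_n>0$ in $\Gamma_k$, part (i) contains the following statement: for all $n$ and $k$, an admissible entire solution to $\sigma_k(D^2u)=1$ with $-K\le\lambda_{\min}\le-\delta<0$ outside a compact set is quadratic. For $\sigma_k=1$ with $k\ge3$, part (ii) fails without the assumption on $\lambda_k$, by the examples of Pogorelov and Urbas [U].

Chang and Yuan [ChY] proved rigidity for almost convex entire solutions to $\sigma_2=1$, and guessed that semiconvexity should suffice for every $\sigma_k$. Warren's examples [W] show that some assumption is needed. Shankar and Yuan [SY2] settled the case $k=2$. Qiu-Yan-Zhou-Zhu [QYZZ] recently extended their theorem to $\sigma_k/\sigma_l=1$ with $k-l\le2$. Both results are cases of the last sentence of Theorem \ref{thm:k}. Hessian estimates for those equations are known, first under semiconvexity for $\sigma_2$ [SY1], and now without it [LW1] [LW2]. For $\sigma_k=1$ with $3\le k\le n-1$, rigidity was proved for convex solutions by Zhou-Zhu [ZZ], and for solutions with $u\ge b|x|^2-B$, $b>0$, by Hu-Jiao [HJ]. Each of these two hypotheses excludes even the quadratic solutions with a negative eigenvalue.

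The transformed $\sigma_2$ equation is saddle. It was handled in [SY2] by a Jacobi inequality for the shifted trace, combined with the iteration of Caffarelli-Yuan [CaY]. The proof in [QYZZ] also rests on a Jacobi inequality, along with Hessian estimates for lower order quotients. Such inequalities have to be found one equation at a time. Theorem \ref{thm:G} shows that they are not needed: concavity before the transform and ellipticity after it are enough.

Our argument runs as follows. If $D^2w\ge cI$, then the Legendre transform of $w$ solves a concave uniformly elliptic equation, and Evans-Krylov theory applies. Otherwise we rescale at points where $D^2w$ is almost singular, at the largest scale where $w$ is still close to a quadratic. By Savin's theorem [S], the limit is smooth near the origin, and its Hessian is singular on an open set (Proposition \ref{prop:det}). So a piece of its graph is ruled. Nothing is known about the regularity of the limit elsewhere. The main new step is to prolong the rulings anyway. Inverse convexity makes the prolonged graph a subsolution, while convexity keeps it below the solution, so the two coincide (Proposition \ref{prop:ruled}). The limit then splits off a line and is quadratic by induction on the dimension, against the choice of scale.

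Splitting, induction, and Savin's theorem are also combined in [QYZZ]. From that paper we take the use of an order property to identify limiting Hessians, and the polynomials $E_j$ of Section 3. Applying Savin's theorem at almost every point follows Armstrong-Silvestre-Smart [ASS]. Deducing a Hessian bound from a constant rank theorem by compactness goes back to McGonagle-Song-Yuan [MSY].

In closing, we stress that the Chang-Yuan conjecture for $3\le k\le n-1$ is not fully resolved here. By Theorem \ref{thm:k} and [ZZ], a counterexample must be nonconvex somewhere, and yet every $E_\delta$ must have positive lower density. In that regime the transformed equation loses ellipticity and our method does not apply.

\section{Propagation of flat directions under inverse convexity}

For Theorem \ref{thm:k}, we can impose the hypotheses only near the matrices that actually occur. We call a compact set $\cC$ of nonnegative symmetric matrices \emph{regular} if there exist an open set $\cO\supset\cC$, a function $G\in C^\infty(\cO)$, and an open convex set $\cK$ of positive matrices, stable under the addition of nonnegative matrices, such that
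\begin{equation}\label{H}
\begin{gathered}
G=0\ \text{ on }\cC,\qquad DG=(G_{ij})>0\ \text{ on }\cO,\\
G(A)<0\iff A^{-1}\in\cK\qquad\text{for }A\in\cO,\ A>0.
\end{gathered}
\end{equation}
We record three consequences.

First, the set $\cK^{-1}=\{A>0:A^{-1}\in\cK\}$ contains every positive matrix lying below one of its elements. Let $\cB$ consist of the matrices which are limits both of elements of $\cK^{-1}$ and of positive matrices outside $\cK^{-1}$. Then $G=0$ on $\cB\cap\cO$. Every nonzero $A\in\cC$ lies in $\cB$, as one sees from $(1-t)A+\varepsilon I$ and $A+\varepsilon I$ with $0<\varepsilon\ll t\ll1$. We have the order property
\begin{equation}\label{order}
Q\in\cC,\quad A\in\cB,\quad A\le Q\ \text{ or }\ A\ge Q\qquad\Longrightarrow\qquad A=Q.
\end{equation}
Indeed, suppose $A\ne Q$, and put $S=Q+t(A-Q)$ for a small $t>0$. If $A\le Q$, then $G(S)<0$, so $S+\varepsilon I\in\cK^{-1}$ for a small $\varepsilon>0$. All positive matrices near $A$ lie below $S+\varepsilon I$, hence in $\cK^{-1}$, which contradicts $A\in\cB$. If $A\ge Q$, then $G(S)>0$ and $S=A^{1/2}NA^{1/2}$ for some $0\le N\le I$. Take $A_j\in\cK^{-1}$ tending to $A$, and $0<N_j\le I$ tending to $N$. The matrices $A_j^{1/2}N_jA_j^{1/2}\le A_j$ lie in $\cK^{-1}$ and tend to $S$, so $G(S)\le0$, again a contradiction.

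In particular, $0\in\cC$ forces $\cC=\{0\}$. We exclude this trivial case, so that $\cC\subset\cB$.

Second, for a proper subspace $T\subset\R^n$, let $\cK_T$ be the set of symmetric forms $B$ on $T$ such that $B\oplus tI\in\cK$ for some $t>0$. It is an open convex set of positive forms, stable under the addition of nonnegative ones. Since $G(B^{-1}\oplus t^{-1}I)$ decreases for large $t$, we have
\begin{equation}\label{KT}
G(B^{-1}\oplus0)<0\iff B\in\cK_T\qquad\text{whenever }B>0,\ B^{-1}\oplus0\in\cO.
\end{equation}

Third, let $A\in\cC$ be positive. Then $A^{-1}\in\overline{\cK}$. Differentiating $G(M^{-1})$ along segments issuing from $A^{-1}$ gives
\begin{equation}\label{support}
\tr\big[A\,DG(A)\,A\,(M-A^{-1})\big]\ge0\qquad\text{for all }M\in\overline{\cK},
\end{equation}
with strict inequality on the open set $\cK$. So if $G_{ij}X_{ij}=0$, the line $A^{-1}-tA^{-1}XA^{-1}$ misses $\cK$. Its inverse is $A+tX+t^2XA^{-1}X+O(t^3)$, on which $G\ge0$. Therefore
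\begin{equation}\label{second}
-D^2G(A)[X,X]\le2\,G_{ij}\,(XA^{-1}X)_{ij}\qquad\text{if }G_{ij}X_{ij}=0.
\end{equation}

\subsection{Compactness and small perturbations}

Fix a compact set $\cB_0$ with $\cC\subset\cB_0\subset\cB$.

\begin{proposition}\label{prop:pert}
(a) Let $w_j\to w$ locally uniformly in an open set, where $w_j\in C^{1,1}$, $0\le D^2w_j\le C_0I$, and $|\{D^2w_j\notin\cC\}|\to0$. Then $D^2w\in\cC$ almost everywhere.

(b) There is $\varepsilon_0>0$ with the following property. Let $w\in C^{1,1}(B_r(y))$ satisfy $D^2w\in\cB_0$ almost everywhere, and suppose
\begin{equation}\label{flat}
|w-P|\le\varepsilon_0r^2\ \text{ in }B_r(y)\quad\text{for a quadratic polynomial $P$ with }D^2P\in\cC.
\end{equation}
Then $w$ is smooth in $B_{r/4}(y)$, with $|D^{2+i}w|\le C_i\,r^{-i}$ there for all $i\ge1$.
\end{proposition}

\begin{proof}
(a) Let $w$ be twice differentiable at a point, say $0$, with Taylor polynomial $P$, and let $\varepsilon>0$. The function $w-P-\varepsilon|y|^2$ has a strict local maximum at $0$. Hence there is $\rho>0$ such that, for large $j$ and all $|p|\le\rho$, the function $w_j-P-\varepsilon|y|^2-p\cdot y$ has a local maximum near $0$. The set of these maximum points is mapped onto $B_\rho$ by a uniformly Lipschitz gradient, so its measure is bounded below. It thus contains a point where $D^2w_j\in\cC$ and $D^2w_j\le D^2P+2\varepsilon I$. Letting $\varepsilon\to0$ and arguing in the same way with minima, we find $A_\pm\in\cC$ with $A_-\le D^2P\le A_+$. By \eqref{order}, $D^2P=A_\pm$.

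(b) Choose $s>0$ and $0<\theta\le\Theta$ such that the closed $s$-neighborhood of $\cC$ lies in $\cO$, with $\theta I\le DG\le\Theta I$ there. For $Q\in\cC$, set
\begin{gather*}
\hat G(S)=\min_{|S'-Q|\le s}\big\{G(S')+\Theta\tr(S-S')^+-\theta\tr(S-S')^-\big\},\\
d^\pm(S)=\Theta\min_{A\in\cB_0}\tr(S-A)^\pm,\qquad F_Q=\max\big\{\min\{\hat G,d^+\},-d^-\big\}.
\end{gather*}
Here $\hat G$ is the usual elliptic extension of $G$ from the ball $|S-Q|\le s$; compare [CaC]. The function $F_Q$ is continuous and nondecreasing, and it vanishes on $\cB_0$. So $w$ solves $F_Q(D^2w)=0$ almost everywhere and, being $C^{1,1}$, in the viscosity sense.

There is $s'\in(0,s)$, independent of $Q$, such that
\begin{equation}\label{FQ}
F_Q(S)=G(S)\qquad\text{for }|S-Q|\le s'.
\end{equation}
To see this, note that a minimizer $A$ for $d^\pm(S)$ has $\tr(S-A)^\pm\le\tr(S-Q)^\pm$. By \eqref{order} and compactness, $|A-Q|\le s$ once $s'$ is small. Then $G(A)=0$, and integration of $DG$ from $A$ to $S$ gives $\pm G(S)\le d^\pm(S)$. This is \eqref{FQ}.

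Savin's theorem [S, Theorem 1.1] concerns degenerate elliptic equations which have zero as a solution and are uniformly elliptic and $C^2$ near it. It states that a viscosity solution with sufficiently small $L^\infty(B_1)$ norm has $C^{2,\alpha}(B_{1/2})$ norm as small as we wish. We apply it, after scaling, to $w-P$ with $Q=D^2P$. Schauder estimates for $G(D^2w)=0$ then give the higher order bounds.
\end{proof}

When \eqref{flat} holds, we say that $w$ is \emph{flat} in $B_r(y)$.

\subsection{Vanishing of the smallest eigenvalue}

We need only the first step of a constant rank theorem. Since \eqref{H} is a local condition on one level set, we include a proof. It is in the spirit of [SW] and [BIS], and Step 1 is [BCD, Lemma 5].

\begin{proposition}\label{prop:det}
Let $w$ be smooth in a ball, with $D^2w\in\cC$. If $\det D^2w$ vanishes at one point, then it vanishes identically.
\end{proposition}

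\begin{proof}
Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $D^2w$. As $0\notin\cC$, we have $\mu_n\ge c_0>0$. Write $\bigtriangleup_G=G_{ij}\partial_{ij}$ and $|\xi|_G^2=G_{ij}\xi_i\xi_j\ge\theta|\xi|^2$. Suppose a smooth function $\psi$ touches $\mu_1$ from below at a point, say $0$, where $0<\mu_1<c_0$. We claim that
\begin{equation}\label{super}
\bigtriangleup_G\psi\le C|D\psi|\qquad\text{at }0,
\end{equation}
where $C$ depends on a local bound for $D^3w$, but not on $\psi$.

\textit{Step 1. Differentiation of the eigenvalue}

Diagonalize $D^2w(0)$, with $\mu_1=\dots=\mu_m<\mu_{m+1}$, so that $m<n$. Let $W=(w_{1ij}(0))$, with rows $W_j$. The matrix $D^2w-\psi I$ is nonnegative near $0$, and at $0$ it annihilates $e_1,\dots,e_m$. Thus $w_{abi}=\psi_i\delta_{ab}$ for $a,b\le m$. In particular $W_1=D\psi$ and $W_2=\dots=W_m=0$. Evaluating the quadratic form $D^2w(y)-\psi(y)I$ on the vector
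\[
e_1-\sum_{j>m}\frac{W_j\cdot y}{\mu_j-\mu_1}\,e_j
\]
and expanding to second order in $y$, we obtain
\[
D^2\psi\le D^2w_{11}-2\sum_{j>m}\frac{W_j\otimes W_j}{\mu_j-\mu_1}.
\]
The equation gives $G_{ij}W_{ij}=0$ and $\bigtriangleup_Gw_{11}=-D^2G[W,W]$. Hence
\begin{equation}\label{step1}
\bigtriangleup_G\psi\le-D^2G[W,W]-2\sum_{j>m}\frac{|W_j|_G^2}{\mu_j}.
\end{equation}

\textit{Step 2. Short and long rows}

Put $r_j=|W_j|/\mu_j$ for $j>m$. Since $\mu_n\ge c_0$, we have $r_n\le R_0$ for a constant $R_0\ge1$. Let $L>1$ be fixed below. One of the $n$ intervals $(R_0L^i,R_0L^{i+1}]$, $0\le i<n$, contains no $r_j$. Call it $(R,LR]$, and set
\[
J=\{j>m:\ r_j>LR\},\qquad \tau=|D\psi|+\sum_{j\in J}|W_j|.
\]
Note that $n\notin J$. In $W$, replace by zero the rows and columns with index in $\{1,\dots,m\}\cup J$, and then adjust the $(n,n)$ entry so that the resulting matrix $X$ satisfies $G_{ij}X_{ij}=0$. We have $|X-W|\le C\tau$ and $\tau\le C$.

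For $m<j<n$ with $j\notin J$, we have $|X_j|\le|W_j|\le R\mu_j$, so
\[
|X_j|_G^2\le|W_j|_G^2+CR\,\mu_j\tau .
\]
The same bound holds for $j=n$, because $\mu_n\ge c_0$. By \eqref{second},
\[
-D^2G[W,W]\le-D^2G[X,X]+C\tau\le2\sum_{j>m,\ j\notin J}\frac{|W_j|_G^2}{\mu_j}+C_1R\tau ,
\]
with $C_1$ independent of $L$. Substitution into \eqref{step1} yields
\[
\bigtriangleup_G\psi\le C_1R\tau-2\theta\sum_{j\in J}r_j|W_j|\le C_1R|D\psi|+(C_1-2\theta L)R\sum_{j\in J}|W_j|.
\]
Take $L>C_1/(2\theta)$. As $R\le R_0L^n$, we get \eqref{super}.

\textit{Step 3. Hopf lemma}

If $\mu_1$ vanishes somewhere but not identically, there is a ball contained in $\{0<\mu_1<c_0\}$ with a boundary point $y_0$ where $\mu_1=0$. By \eqref{super} and Hopf's barrier, $\mu_1$ grows at least linearly from $y_0$ along the inner normal. But if $e$ is a unit null vector of $D^2w(y_0)$, then $w_{ee}\ge0$ has a zero minimum at $y_0$, and $\mu_1\le w_{ee}\le C|y-y_0|^2$. This is a contradiction.
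\end{proof}

\subsection{Prolongation of rulings}

In the next statement, $w$ is assumed smooth only near one point.

\begin{proposition}\label{prop:ruled}
Let $w\in C^{1,1}_{loc}(\R^n)$ satisfy $0\le D^2w\le C_0I$, and let $D^2w\in\cC$ almost everywhere in an open set containing $\{Dw=Dw(y_1)\}$. Suppose that, near $y_1$, $w$ is smooth and $D^2w$ has constant rank $r<n$. Then $Dw$ is constant on the whole affine space $y_1+\ker D^2w(y_1)$.
\end{proposition}

\begin{proof}
\textit{Step 1. The ruled extension}

Let $v=w^*$ be the Legendre transform. From $D^2w\le C_0I$, we have
\begin{equation}\label{strong}
v(x')\ge v(x)+y\cdot(x'-x)+\frac{|x'-x|^2}{2C_0}\qquad\text{if }x=Dw(y).
\end{equation}
By the rank theorem, $Dw$ is a submersion from a neighborhood $U$ of $y_1$ onto an $r$-dimensional submanifold $\Sigma$, and $v$ is smooth on $\Sigma$. For $x\in\Sigma$, let
\[
P_x=\{y:\ x\text{ is a critical point of }x'\mapsto v(x')-y\cdot x'\text{ on }\Sigma\}.
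\]
This is a translate of the normal space of $\Sigma$ at $x$. For $y\in P_x$, let $B(x,y)$ be the Hessian of the same function at its critical point $x$. It is a form on $T_x\Sigma$, and it is \emph{affine in} $y$. By \eqref{strong},
\begin{equation}\label{fiber}
Dw(y)=x\in\Sigma\qquad\Longrightarrow\qquad y\in P_x\ \text{ and }\ B(x,y)\ge I/C_0 .
\end{equation}
The fiber $U\cap\{Dw=x\}$ is an $(n-r)$-dimensional submanifold of $P_x$, so it is open in $P_x$.

Let $y_0$ be any point with $x_0=Dw(y_0)\in\Sigma$. By \eqref{fiber} and the implicit function theorem, for $y$ near $y_0$ there is a unique $X(y)\in\Sigma$ near $x_0$ with $y\in P_{X(y)}$, and $X$ is smooth. Define
\[
\tilde w(y)=y\cdot X(y)-v(X(y)).
\]
By Young's inequality $\tilde w\le w$, with equality at $y_0$. Differentiating the critical point equation, we get
\begin{equation}\label{wtilde}
D\tilde w=X,\qquad D^2\tilde w(y)=B(X(y),y)^{-1}\oplus0 .
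\end{equation}
By uniqueness, $X=x_0$ on $P_{x_0}$ near $y_0$. If $y_0\in U$, uniqueness also gives $X=Dw$, so that
\begin{equation}\label{inU}
B(x,y)^{-1}\oplus0=D^2w(y)\in\cC\qquad\text{for }y\in U,\ x=Dw(y).
\end{equation}

Set $x_1=Dw(y_1)$, so $P_{x_1}=y_1+\ker D^2w(y_1)$, and consider
\[
Z=\{y\in P_{x_1}:\ Dw(y)=x_1,\ \ B(x_1,y)^{-1}\oplus0\in\cC\}.
\]
It contains $y_1$, and it is closed by \eqref{fiber}. It remains to show that $Z$ is open in $P_{x_1}$. Fix $y_0\in Z$, with the corresponding function $\tilde w$, and put $Q=D^2\tilde w(y_0)\in\cC$.

\textit{Step 2. The extension is a subsolution}

We claim that $G(D^2\tilde w)\ge0$ near $y_0$. Suppose $G(D^2\tilde w(y))<0$ at a nearby point $y$, and let $x=X(y)$, $T=T_x\Sigma$. By \eqref{KT} and \eqref{wtilde}, $B(x,y)\in\cK_T$. Pick $y'\in U$ with $Dw(y')=x$. For small $\varepsilon>0$, the point
\[
y''=y'-\varepsilon(y-y')\in P_x
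\]
belongs to the same fiber in $U$. By \eqref{inU}, \eqref{KT}, and ellipticity, both $B(x,y')$ and $B(x,y'')$ lie on the boundary of $\cK_T$. However,
\[
B(x,y')=\frac{1}{1+\varepsilon}B(x,y'')+\frac{\varepsilon}{1+\varepsilon}B(x,y)
\]
lies in the open convex set $\cK_T$. This contradiction proves the claim.

\textit{Step 3. Strong maximum principle}

In a small ball about $y_0$, the $C^1$ function $w$ is a viscosity solution to $F_Q=0$. By \eqref{FQ}, $\tilde w\le w$ is a smooth subsolution touching it at $y_0$, and $F_Q$ is uniformly elliptic near the Hessians of $\tilde w$. If $w\not\equiv\tilde w$ in this ball, we take a smaller ball in $\{w>\tilde w\}$ whose boundary meets $\{w=\tilde w\}$, and Hopf's barrier $h$ on its outer annulus. For small $\varepsilon$, $\tilde w+\varepsilon h$ is a strict subsolution there, so $w\ge\tilde w+\varepsilon h$. This contradicts $D(w-\tilde w)=0$ at the touching point.

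Thus $w=\tilde w$ near $y_0$. By \eqref{wtilde}, a neighborhood of $y_0$ in $P_{x_1}$ lies in $Z$.
\end{proof}

\section{Interior estimate for saddle equations and rigidity}

Both theorems will follow from the next proposition.

\begin{proposition}\label{prop:main}
Let $\cC$ be regular, and let $w$ be locally $C^{1,1}$.

(a) If $D^2w\in\cC$ almost everywhere in $\R^n$, then $w$ is quadratic.

(b) If $D^2w\in\cC$ almost everywhere in $B_1$, then $w$ is smooth, and its derivatives of order at least two are bounded in $B_{1/2}$ independently of $w$.

(c) If $D^2w\in\cB_0$ almost everywhere in $\R^n$, and
\[
\liminf_{R\to\infty}R^{-n}\,|\{D^2w\notin\cC\}\cap B_R|=0,
\]
then $w$ is quadratic.
\end{proposition}

\begin{proof}
We prove (a) by induction on $n$. For $n=1$, $\cC$ is a single point by \eqref{order}. Let $n\ge2$, and suppose $w$ is not quadratic.

\textit{Step 1. The last flat scale}

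Let $Y$ be the set of points where $w$ is twice differentiable with $D^2w\in\cC$. It has full measure. For $y\in Y$, set
\[
\rho(y)=\sup\{r:\ w\text{ is flat in }B_r(y)\}>0.
\]
We have $\rho(y)<\infty$, for otherwise Proposition \ref{prop:pert}(b) would give $D^3w\equiv0$. We claim that
\begin{equation}\label{lower}
D^2w\ge cI\quad\text{on }Y\qquad\text{for some }c>0.
\end{equation}
If not, take $y_j\in Y$ with $\mu_1(y_j)\to0$, and $r_j>\rho(y_j)/2$ such that $w$ is flat in $B_{r_j}(y_j)$. By Proposition \ref{prop:pert}, a subsequence of
\[
w_j(y)=r_j^{-2}\big[w(y_j+r_jy)-w(y_j)-r_jDw(y_j)\cdot y\big]
\]
converges, locally uniformly in $\R^n$ and smoothly near $0$, to a function $w_\infty$ with $D^2w_\infty\in\cC$ almost everywhere and $\det D^2w_\infty(0)=0$.

By Proposition \ref{prop:det}, $\det D^2w_\infty\equiv0$ in a small ball. Near a point of that ball where the rank is maximal, the rank is constant. By Proposition \ref{prop:ruled}, $w_\infty$ is affine on a whole line. Since $w_\infty$ is convex, after a rotation we have
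\[
w_\infty(y',y_n)=w'(y')+ay_n .
\]
The Hessian of $w'$ lies almost everywhere in $\cC'=\{A':A'\oplus0\in\cC\}$. By \eqref{KT}, this set is regular in dimension $n-1$, with the operator $G(A'\oplus0)$ and the convex set $\cK_{\R^{n-1}}$. By induction, $w_\infty$ is quadratic. Hence $w$ is flat in $B_{2r_j}(y_j)$ for large $j$. As $2r_j>\rho(y_j)$, this is impossible, and \eqref{lower} follows.

\textit{Step 2. Back to a concave equation}

By \eqref{lower}, $Dw$ is a bi-Lipschitz map of $\R^n$. The Legendre transform $v=w^*$ is entire, and its bounded Hessian equals $(D^2w)^{-1}$ almost everywhere. The operator
\[
F(M)=\min_{A\in\cC,\ A\ge cI}\tr\big[A\,DG(A)\,A\,(M-A^{-1})\big]
\]
is concave and uniformly elliptic. By \eqref{support}, $F(D^2v)=0$ almost everywhere, and so in the viscosity sense. The Evans-Krylov estimate [CC, Theorem 6.6] gives
\[
[D^2v]_{C^\alpha(B_R)}\le CR^{-\alpha}\qquad\text{for all }R>0.
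\]
So $v$ and $w$ are quadratic. This contradiction proves (a).

\textit{Step 3. Interior estimate}

There is $r_0>0$ such that every $w$ as in (b) is flat in $B_r(0)$ for some $r\in[r_0,1]$. Otherwise there are $w_j$ with no such $r$ in $[1/j,1]$. After subtraction of affine functions, a subsequence of $j^2w_j(y/j)$ converges to an entire function. By Proposition \ref{prop:pert}(a) and part (a), the limit is a quadratic polynomial with Hessian in $\cC$. Then $w_j$ is flat in $B_{1/j}$ for large $j$, a contradiction. Proposition \ref{prop:pert}(b) now gives the estimates near $0$, and (b) follows by translation and scaling.

\textit{Step 4. Sparse degeneracy}

In (c), normalize $w(0)=0$, $Dw(0)=0$, and let $R_j\to\infty$ realize the lower limit. By Proposition \ref{prop:pert}(a), a subsequence of $R_j^{-2}w(R_jy)$ converges in $B_1$ to some $w_\infty$ with $D^2w_\infty\in\cC$ almost everywhere. By (b), $w_\infty$ is smooth, so it is within $\varepsilon_0r^2/2$ of its Taylor polynomial in some $B_r$. Hence $w$ is flat in $B_{rR_j}$ for large $j$, and Proposition \ref{prop:pert}(b) gives $D^3w\equiv0$.
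\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $\ell$ be a supporting affine function of $w$ at $y$. The Harnack inequality [CC, Theorem 4.3] gives $0\le w-\ell\le C|G(0)|r^2$ in $B_r(y)$ whenever $B_{2r}(y)$ lies in the domain. So $w$ is locally $C^{1,1}$, and almost everywhere $D^2w$ belongs to $\cC=\{A\ge0:G(A)=0\}$. This set is compact by uniform ellipticity, and it is regular with $\cK$ the set in \eqref{IC}. Apply Proposition \ref{prop:main}.
\end{proof}

\noindent\textbf{Remark.} \textit{Convex viscosity solutions to $G(D^2w,Dw,w,y)=0$ are also smooth, if $G$ is smooth, uniformly elliptic, and satisfies \eqref{IC} for each frozen value of $(Dw,w,y)$.} Indeed, $w$ is locally Lipschitz, and so locally $C^{1,1}$ as above. At any point, a sequence of quadratic rescalings $w_r$, $r\to0$, converges to an entire convex solution to the frozen equation. By Theorem \ref{thm:G}, the limit is a quadratic $P$. The equations for $w_r$ converge smoothly to the frozen one, so by the implicit function theorem they have solutions $P_r\to P$ in $C^{4,\alpha}(\overline{B_1})$. Savin's theorem, which allows lower order terms, then applies to $w_r-P_r$.

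\medskip
We turn to equation \eqref{Ek}. Put $\bar K=K+1$, and let $\cC_\delta$ be the closure of
\[
\Big\{(M+\bar KI)^{-1}:\ M\in\Gamma_k,\ \ \sigma_k(M)=\sum c_l\sigma_l(M),\ \ M\ge-KI,\ \ \lambda_k(M)\ge\delta\Big\}.
\]
Here $\delta>0$, except that we take $\delta=0$ when $c_{k-1}+c_{k-2}>0$. We set $\sigma_j=0$ for $j<0$, and write $\lambda|i$ for $\lambda$ with its $i$th entry deleted. We use the standard facts that $\lambda|i\in\Gamma_{k-1}$ for $\lambda\in\Gamma_k$, and that $(\sigma_k/\sigma_l)^{1/(k-l)}$ is concave and has positive first derivatives on $\Gamma_k$.

\begin{proposition}\label{prop:regular}
The set $\cC_\delta$ is regular.
\end{proposition}

\begin{proof}
Define polynomials $E_j$ by $\det(A+t(I-\bar KA))=\sum_jE_j(A)t^j$, so that $E_j(A)=\det A\cdot\sigma_j(A^{-1}-\bar KI)$ for $A>0$. Let
\[
G=\sum_lc_lE_l-E_k,\qquad
\cK=\Big\{M+\bar KI>0:\ M\in\Gamma_k,\ \ \sum_lc_l\frac{\sigma_l}{\sigma_k}(M)<1\Big\}.
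\]
Each $\sigma_l/\sigma_k$ is convex and decreasing on $\Gamma_k$, so $\cK$ has the required properties. Also $G=0$ on $\cC_\delta$. We verify the rest of \eqref{H} near a given $Q\in\cC_\delta$.

\textit{Step 1. Limiting spectra}

Let $m=\dim\ker Q$ and $p=k-m$. Along a sequence of matrices $M$ defining $Q$, the first $m$ eigenvalues tend to infinity and the others tend to some $\nu\in\R^{n-m}$. We have $p\ge1$. Otherwise $\lambda\ge(t,\dots,t,-K,\dots,-K)$, with $k$ entries $t\to\infty$, and every $\sigma_l/\sigma_k$ would tend to zero. Moreover $\nu\in\overline{\Gamma_p}$ and
\[
E_j(Q)=\sigma_{j-m}(\nu)/\Pi,\qquad \Pi=\prod_i(\nu_i+\bar K),\qquad\text{so that}\quad\sigma_p(\nu)=\sum_lc_l\,\sigma_{l-m}(\nu).
\]
We claim that
\begin{equation}\label{alt}
\nu_p>0,\qquad\text{or else}\qquad p=1\ \text{ and }\ c_{k-1}+c_{k-2}>0.
\end{equation}
This is clear if $\delta>0$. In $\Gamma_k$ we have $\sigma_l\ge\lambda_1\cdots\lambda_l$ for $l<k$, and $\sigma_k\le C\lambda_1\cdots\lambda_k$ because $|\lambda_j|\le n\lambda_k$ for $j\ge k$. So if $c_{k-1}+c_{k-2}>0$, the equation bounds $\lambda_k$ or $\lambda_{k-1}\lambda_k$ from below. For $p\ge2$, $\lambda_{k-1}$ stays bounded, and \eqref{alt} follows.

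Next,
\begin{equation}\label{pos}
\sigma_{p-1}(\nu|i)>0\ \text{ for all }i,\qquad \sigma_q(\nu)>0\ \text{ for }0\le q<p.
\end{equation}
This is clear if $p=1$ or $\sigma_p(\nu)>0$. In the remaining case, suppose $\sigma_{p-1}(\nu|i)=0$. Then $\sigma_p(\nu|i)=\sigma_p(\nu)=0$ as well. By Rolle's theorem for the real rooted polynomial $\prod_{j\ne i}(t+\nu_j)$, the vector $\nu|i$ has at most $p-2$ nonzero entries. This contradicts $\nu_p>0$. Summation over $i$ gives $\sigma_{p-1}(\nu)>0$, and Maclaurin's inequalities give the rest of \eqref{pos}.

Now let $A>0$ be close to $Q$, and $M=A^{-1}-\bar KI$. For $m\le j<k$, $\sigma_j(M)>0$ because $E_j(Q)>0$. For $j<m$, $\sigma_j(M)>0$ because $M$ has $m$ very large positive eigenvalues and the others are bounded. So $M\in\Gamma_{k-1}$, and therefore $G(A)<0$ exactly when $A^{-1}\in\cK$.

\textit{Step 2. Ellipticity}

Take $Q$ diagonal; then so is $DG(Q)$. The generating polynomial has a factor $t+a(1-\bar Kt)$ for each eigenvalue $a$. Differentiating in $a$ and using $G(Q)=0$, we find that the entries of $\Pi\,DG(Q)$ are
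\begin{align}
(\nu_i+\bar K)^2\,\partial_{\nu_i}\Big[\sigma_p-\sum_lc_l\,\sigma_{l-m}\Big](\nu)&\qquad\text{for }a=(\nu_i+\bar K)^{-1},\label{d1}\\
\sum_lc_l\,\sigma_{l-m+1}(\nu)-\sigma_{p+1}(\nu)&\qquad\text{for }a=0.\label{d2}
\end{align}

Case $\sigma_p(\nu)>0$. Then $\nu\in\Gamma_p$ and $\sum_lc_l\sigma_{l-m}/\sigma_p=1$. For $0\le q<p$, the quotient $\sigma_q/\sigma_p$ has negative first derivatives, so \eqref{d1} is positive. Newton's inequalities give $\sigma_{q+1}>\sigma_q\,\sigma_{p+1}/\sigma_p$ for the same $q$, so \eqref{d2} is positive.

Case $\sigma_p(\nu)=0$. By \eqref{pos}, $c_l=0$ for all $l\ge m$. Then \eqref{d1} is a positive multiple of $\sigma_{p-1}(\nu|i)>0$. By the identity $\sum_i\nu_i^2\sigma_{p-1}(\nu|i)=\sigma_1\sigma_p-(p+1)\sigma_{p+1}$, the entry \eqref{d2} equals
\[
c_{m-1}+\frac1{p+1}\sum_i\nu_i^2\,\sigma_{p-1}(\nu|i).
\]
This is positive by \eqref{alt}: either $\nu\ne0$, or $m=k-1$ and $c_{m-1}=c_{k-2}>0$.

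Thus $DG>0$ near $Q$, and the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
(i) The function $u+\bar K|x|^2/2$ has Hessian at least $I$. So $y=Du(x)+\bar Kx$ is a diffeomorphism of $\R^n$, and the Legendre-Lewy transform $w=(u+\bar K|x|^2/2)^*$ satisfies
\[
0<D^2w(y)=(D^2u(x)+\bar KI)^{-1}\le I .
\]
Since $D^2u+\bar KI$ lies on the boundary of $\cK$, we have $D^2w\in\cB_0:=\{A\in\cB:A\le I\}$. Off $E_\delta$, we have $D^2w\in\cC_\delta$, and $E_0$ is empty. By Propositions \ref{prop:regular} and \ref{prop:main}(c), $w$ is quadratic, and hence so is $u$.

(ii) Suppose there are solutions $u_j$ with $u_j(0)=0$, uniformly bounded gradients, and $|D^2u_j(0)|\to\infty$. Along a subsequence, $\varphi_j=u_j+\bar K|x|^2/2$ converges uniformly on $\overline{B_1}$ to a Lipschitz function $\varphi$, and $y_j=D\varphi_j(0)$ converges to some $y_0$. The transforms
\[
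w_j(y)=\max_{|x|\le1}\,[x\cdot y-\varphi_j(x)]
\]
satisfy $0\le D^2w_j\le I$ on $\R^n$, and converge in $C^1_{loc}$ to the transform $w$ of $\varphi$. Wherever $|Dw_j|<1$, we have $D^2w_j\in\cC_\delta$. By Proposition \ref{prop:main}(b), the convergence is smooth on the open set $\{|Dw|<1\}$. This set contains $y_0$, and $\det D^2w(y_0)=0$.

By Propositions \ref{prop:det} and \ref{prop:ruled}, $Dw$ takes a constant value $x_1\in B_1$ on a whole line. Every point of that line is a subgradient of $\varphi$ at the interior point $x_1$. This is impossible, since $\varphi$ is Lipschitz.
\end{proof}

\end{document}
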